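\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Beatty sequences with dependent slopes]
{Prime values of Beatty sequences with dependent slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $1,\xi_1,\dots,\xi_k$ are positive and rationally independent, one expects
infinitely many primes $p$ for which $\fl{\xi_1p},\dots,\fl{\xi_kp}$ are all
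prime. We prove this, with the predicted asymptotic formula, for almost every
point of any nondegenerate analytic curve in $\R^k$. Earlier results for curves,
beginning with that of Harman and Jones in 2002, allow at most three primes.
As a consequence, almost every real multiplier $\alpha>1$ admits arbitrarily
long Cunningham chains of primes $p_{j+1}=\fl{\alpha p_j+\beta}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The prime $k$-tuples conjecture concerns linear polynomials with integer
coefficients. It has a natural counterpart for the \emph{Beatty sequences}
$\fl{\xi n+\beta}$, in which the coefficients are real. The case $k=1$ of the
following statement is Conjecture~1 of Li and Pan~\cite{LP}.

\begin{conjecture}
Let $\xi_1,\dots,\xi_k$ be positive, with $1,\xi_1,\dots,\xi_k$ linearly
independent over $\Q$, and let $\beta_1,\dots,\beta_k\in\R$. Then there are
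infinitely many primes $p$ such that
$\fl{\xi_1p+\beta_1},\dots,\fl{\xi_kp+\beta_k}$ are all prime.
\end{conjecture}

No congruence obstructions arise, and for a typical point
$\xi=(\xi_1,\dots,\xi_k)$ the number of such $p\le x$ should be asymptotic to
$x/(\log x)^{k+1}$. Three examples show the range of the problem.
\begin{enumerate}
\item For $k=1$, the pair $p,\fl{\alpha p}$ is an irrational version of a
Sophie Germain pair.
\item For $\xi=(\alpha,\alpha^2,\dots,\alpha^k)$, one asks for $k+1$ primes
within distance $1$ of a geometric progression of prescribed ratio.
\item Rounding at every step gives chains $p_{j+1}=\fl{\alpha p_j+\beta}$.
When $\alpha=2$ and $\beta=\pm1$ these are the classical Cunningham chains.
\end{enumerate}

For a given $\xi$ the conjecture is a binary problem like that of twin primes,
so it is natural to ask about almost all $\xi$. As elsewhere in metric number
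theory, the hard case is that of \emph{dependent quantities}, where $\xi$ is
confined to a curve. There is then only one parameter to average over, however
many primes are required. We settle this case for every $k$.

For $K\subset\R^k$, let
\[
\pi(x;\xi,K):=\big|\{(p_0,\dots,p_k)\text{ all prime}:\ p_0\le x,\
(\xi_1p_0-p_1,\dots,\xi_kp_0-p_k)\in K\}\big|,
\]
and with $u_0:=2\max(1,1/\xi_1,\dots,1/\xi_k)$ put
\[
M(x;\xi):=\int_{u_0}^x\frac{du}{(\log u)(\log\xi_1u)\cdots(\log\xi_ku)}
\sim\frac{x}{(\log x)^{k+1}}.
\]
A real analytic map $\gamma=(\gamma_1,\dots,\gamma_k)$ on a connected open set
$U\subset\R^m$ is \emph{nondegenerate} if the functions
$1,\gamma_1,\dots,\gamma_k$ are linearly independent over $\R$. Curves are the
case $m=1$.

\begin{theorem}\label{thm:main}
Let $k,m\ge1$, and let $\gamma:U\to(0,\infty)^k$ be a nondegenerate real
analytic map. For almost every $\alpha\in U$, the point $\xi=\gamma(\alpha)$
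has the following property. For all $A,C\ge1$, all $x\ge u_0$ and all convex
sets $K\subset[-C,C]^k$,
\begin{equation}\label{eq:main}
\pi(x;\xi,K)=\vol(K)\,M(x;\xi)+O_{\xi,A,C}\Big(\frac{x}{(\log x)^A}\Big).
\end{equation}
\end{theorem}

Taking $K=\prod_j[-\beta_j,1-\beta_j)$ gives the conjecture, with its asymptotic
formula, at almost every point of the curve and for all $\beta_1,\dots,\beta_k$
at once.

\begin{corollary}\label{cor:chains}
For almost every $\alpha>1$, the following hold for every $k\ge1$ and
$\beta\in\R$.

$(i)$ The number of primes $p\le x$ with
$\fl{\alpha p},\fl{\alpha^2p},\dots,\fl{\alpha^kp}$ all prime is asymptotic to
$x/(\log x)^{k+1}$.

$(ii)$ The number of chains of primes $p_0,\dots,p_k$ with $p_0\le x$ and
$p_{j+1}=\fl{\alpha p_j+\beta}$ for $0\le j<k$ is asymptotic to
$x/(\log x)^{k+1}$.
\end{corollary}

\textbf{Remark.} Since \eqref{eq:main} is uniform in $K$, it remains an
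asymptotic formula when $\vol(K)$ is as small as any fixed negative power of
$\log x$. The theorem does not decide the conjecture for any particular $\xi$.

\subsection{Independent slopes}
Harman~\cite{H88} proved a Khintchine theorem for the inequality
$|\alpha p-q|<\psi(p)$ in primes $p,q$, and Jones~\cite{Jones} extended it to
almost all points of $\R^k$. Li and Pan~\cite{LP} proved the case $k=1$ of the
conjecture for each $\beta_1$ and almost all $\xi_1$. Prime values of integer
parts of more general sequences are treated in \cite{H97,Hbook}. In these
settings each new prime comes with its own real parameter, so the mean value of
the counting function follows from the prime number theorem.

\subsection{Slopes on a curve}
The closest earlier result is due to Harman and Jones~\cite{HJ}. For the planar
curves $(\alpha,\alpha^\tau)$ with $\tau>1$, they showed that for almost all
$\alpha>0$ there are infinitely many prime triples $p,q,r$ with $|\alpha p-q|$
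and $|\alpha^\tau p-r|$ both less than a fixed negative power of $p$. Baier and
Ghosh~\cite{BG1,BG2} and Jiang~\cite{Jiang} studied lines, with the denominator
and one numerator prime. These papers allow much smaller targets than ours.
They combine a first moment with an upper bound sieve, which produces infinitely
many solutions but not their asymptotic number. We know of no earlier result of
this kind for a nondegenerate curve and four or more primes.

Example (2) shows why four primes are harder than three. The numbers
$\log p_0,\dots,\log p_k$ must form an arithmetic progression up to errors
$O(1/p_0)$, and progressions of length four or more are not controlled by
Fourier analysis.

\subsection{Our approach}
We estimate the variance of the counting function in $\alpha$ and apply the
Borel--Cantelli lemma. The variance is an average of a product of many functions
over a two-dimensional cone. For linear systems, such averages are controlled by
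Gowers norms. This is the method of Green and Tao~\cite{GT}, which
Walker~\cite{Walker} adapted to linear inequalities with real coefficients.

At height $N$, however, the cone stays within distance $o(1)$ of its tangent
plane only on patches of diameter $o(N^{1/2})$. The primes are Gowers uniform in
almost all intervals this short \cite{MRSTT}, but that theorem gives no rate of
decay, and the Borel--Cantelli lemma needs one. A sufficient rate was recently
obtained by Ter\"av\"ainen~\cite{Ter} for intervals of length
$N^{5/8+\varepsilon}$.

Our main step, Proposition~\ref{prop:curved}, bridges the gap between $1/2$ and
$5/8$. On patches of diameter $o(N^{2/3})$ only the quadratic terms of the cone
matter. After splitting one variable into a coarse part and a fine part, we
absorb those terms into an exact action of the Heisenberg group on $\R^2$. We
then bound the average by a form of Bergelson's PET induction~\cite{Berg}. That
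induction was carried over to nilpotent groups by Leibman~\cite{Leib}, and
Frantzikinakis, Host and Kra~\cite{FHK} used it to bound weighted averages for
commuting transformations by a Gowers norm of the weight.
Lemma~\ref{lem:pet} is a Heisenberg version of their estimate.

\section{Preliminaries}

We write $\Lambda$ for the von Mangoldt function (zero on nonpositive integers),
$\varphi$ for Euler's function, $\|y\|$ for the distance from $y$ to $\Z$, and
$e(y):=e^{2\pi iy}$.

\subsection{Analytic tools}
For $f:\Z\to\R$ let $\Delta_hf(n):=f(n+h)f(n)$. Given a scale $H\ge1$, an integer
$s\ge1$ and a finitely supported $f$, define the Gowers norm by
\[
\|f\|_{U^s}^{2^s}:=H^{-s-1}\sum_{n,h_1,\dots,h_s\in\Z}
\Delta_{h_1}\cdots\Delta_{h_s}f(n).
\]
It satisfies the triangle inequality, and $\|f\|_{U^1}=H^{-1}|\sum_nf(n)|$.
If $f$ is supported in an interval of length $O(H)$, then
\begin{equation}\label{eq:gowers}
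\|f\|_{U^s}\ll\|f\|_{U^{s+1}}\ll\sup|f|,\qquad
\sum_h\|\Delta_hf\|_{U^s}\ll H\|f\|_{U^{s+1}}^2.
\end{equation}
The first bound follows from Cauchy--Schwarz and the second is trivial. The
third follows from H\"older's inequality and the identity
$\sum_h\|\Delta_hf\|_{U^s}^{2^s}=H\|f\|_{U^{s+1}}^{2^{s+1}}$.

Everything that we need about the primes is contained in the next lemma. It is a
weakened form of \cite[Theorem~1.1]{Ter}, which quantifies a theorem of
Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT}.

\begin{lemma}\label{lem:ter}
Fix $s\ge1$ and $A,\varepsilon>0$. Let $X$ be large and
$X^{5/8+\varepsilon}\le Y\le X^{2/3}$. There is a level
$2\le w\le\exp(\sqrt{\log X})$ such that, with the norm taken at scale $Y$,
\[
\big\|(\Lambda-\widetilde\Lambda_w)\one_{(X,X+Y]}\big\|_{U^s}\ll(\log X)^{-A}.
\]
Here $\widetilde\Lambda_w$ is the Cram\'er model with Siegel correction,
\[
\widetilde\Lambda_w(n):=\frac{W}{\varphi(W)}\one_{(n,W)=1}
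\big(1-\chi(n)n^{\tilde\beta-1}\big),\qquad W:=\prod_{p\le w}p,
\]
where $\tilde\beta\in(0,1)$ is the exceptional zero and $\chi$ is the associated
real nonprincipal character, of conductor at most $\exp(\sqrt{\log X})$. The term
containing $\chi$ is omitted if there is no exceptional zero.
\end{lemma}

We also use the fundamental lemma of the sieve; see \cite[Theorem~19.1]{Kou}.

\begin{lemma}\label{lem:fund}
Let $z\ge2$ and $u\ge1$, and let $V$ be a squarefree integer with no prime factor
exceeding $z$. There are weights $\lambda_d^\pm\in[-1,1]$, supported on divisors
$d\le z^u$ of $V$, such that for all $n$,
\[
\sum_{d\mid n}\lambda_d^-\le\one_{(n,V)=1}\le\sum_{d\mid n}\lambda_d^+,
\qquad\text{and}\qquad
\sum_d\frac{\lambda_d^\pm}{d}=\big(1+O(e^{-u})\big)\frac{\varphi(V)}{V}.
\]
\end{lemma}

For an integer $\kappa\ge1$, say that $\xi\in\R^k$ has \emph{type} $\kappa$ if
\begin{equation}\label{eq:type}
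\|h_1\xi_1+\dots+h_k\xi_k\|\ge\kappa^{-1}\big(\max_j|h_j|\big)^{-\kappa}
\qquad(0\ne h\in\Z^k).
\end{equation}
The next lemma is a weak form of the theorem of Kleinbock and Margulis~\cite{KM}
that nondegenerate manifolds are extremal.

\begin{lemma}\label{lem:km}
If $\gamma:U\to\R^k$ is real analytic and nondegenerate, then for almost every
$\alpha\in U$ the point $\gamma(\alpha)$ has type $\kappa$ for some $\kappa$.
\end{lemma}

\subsection{Setup and notation}
Fix $k$ and positive integers $\kappa,B$. Implied constants may depend on these
and on any other parameter described as fixed. Let $N$ be large, and put
\[
L:=\log N,\qquad H:=N^{16/25},\qquad z:=\exp(L^{2/3}).
\]
The exponent is chosen so that $5/8<16/25<2/3$. From now on, Gowers norms are
taken at scale $H$.

A \emph{model} is a function on $\Z$, of size $O(L)$, of the form
\[
\Lambda^\flat(n)=\rho(n)\,\frac{V}{\varphi(V)}\one_{(n,V)=1}.
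\]
Here $V$ is squarefree with no prime factor exceeding $z$, and $\rho\ge0$ has
mean value $1$ and is periodic with a period $q\le z$ coprime to $V$.

\begin{lemma}\label{lem:model}
Fix $s,A$. If $J=(X,X+Y]$ with $X\asymp N$ and $Y\asymp H$, then there is a model
$\Lambda^\flat$ with $\|(\Lambda-\Lambda^\flat)\one_J\|_{U^s}\ll L^{-A}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ter}, noting that $W/\varphi(W)\ll L$. If there is no
exceptional zero, take $\rho=1$ and $V=W$. Otherwise let $q$ be the conductor of
$\chi$, and put
\[
W':=(W,q),\qquad V:=W/W',\qquad
\rho(n):=\frac{W'}{\varphi(W')}\one_{(n,W')=1}
\big(1-\chi(n)X^{\tilde\beta-1}\big).
\]
Since $\chi$ has mean zero and vanishes unless $(n,W')=1$, the function $\rho$
has mean $1$. On $J$, the resulting model differs from $\widetilde\Lambda_w$ by
$O(LH/N)$, which is negligible by \eqref{eq:gowers}.
\end{proof}

A \emph{window} is a function $\psi:\R\to[0,1]$ supported in $[-L,L]$ with
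Lipschitz constant at most $L^B$. For $f:\Z\to\R$ we put
\[
(f*\psi)(y):=\sum_{m\in\Z}f(m)\psi(y-m)\qquad(y\in\R).
\]
If $f\ll L$, then both the supremum and the Lipschitz constant of $f*\psi$ are
$O(L^{B+2})$. A \emph{block} is an interval $J=(X,X+Y]\subset(N,2N]$ with
$H/2\le Y\le H$. Given a block $J$ and windows $\psi_1,\dots,\psi_k$, define
\[
S(f_0,\dots,f_k;\xi):=\sum_{n\in J}f_0(n)\prod_{j=1}^k(f_j*\psi_j)(\xi_jn),
\qquad
\mathfrak M:=Y\prod_{j=1}^k\int_\R\psi_j .
\]
The form $S$ is linear in each $f_j$, and it is nonnegative when all the $f_j$
are. We first evaluate it on models.

\begin{lemma}\label{lem:mean}
Fix $A$. If $\xi$ has type $\kappa$ and $\Lambda_0,\dots,\Lambda_k$ are models,
then
\[
S(\Lambda_0,\dots,\Lambda_k;\xi)=\mathfrak M+O(HL^{-A}).
\]
\end{lemma}

\begin{proof}
Let $R:=\fl{N^{1/(2k+2\kappa+2)}}$, and let $\eta>0$ be a small constant. The
constants in exponents $O(\eta)$ below depend only on $k$ and $\kappa$.

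Suppose first that each $f_j$ is the indicator function of a residue class
modulo some $q_j\le N^{2\eta}$, and put $Q:=q_0\cdots q_k$. We claim that
\begin{equation}\label{eq:classes}
S(f_0,\dots,f_k;\xi)=\mathfrak M/Q+O\big(N^{O(\eta)}(H/R+N^{1/2})\big).
\end{equation}
For $j\ge1$, the function $f_j*\psi_j$ has period $q_j$ and mean value
$q_j^{-1}\int\psi_j$. Replacing it by its Fej\'er mean of order $R$ changes it by
$O(q_jL^{B+2}R^{-1}\log R)=O(N^{O(\eta)}/R)$. Make these replacements, expand
$f_0$ in additive characters modulo $q_0$, and multiply out. The summand becomes
a combination of $O(q_0R^k)$ exponentials $e(\theta n)$, with coefficients
$L^{O(1)}$ and frequencies
\[
\theta=\frac{h_0}{q_0}+\sum_{j=1}^k\frac{h_j\xi_j}{q_j}
\qquad(0\le h_0<q_0,\ |h_1|,\dots,|h_k|\le R).
\]
The term in which every $h_j$ vanishes contributes $\mathfrak M/Q+O(L^{O(1)})$.
If only $h_0$ is nonzero, then $\|\theta\|\ge1/q_0$. In all other cases
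\eqref{eq:type} gives
\[
\|\theta\|\ge Q^{-1}\|Q\theta\|\ge\kappa^{-1}Q^{-1}(RQ)^{-\kappa}.
\]
Since $\sum_{n\in J}e(\theta n)\ll\|\theta\|^{-1}$, the nonzero frequencies
contribute $O(N^{O(\eta)}R^{k+\kappa})$ in total. This proves
\eqref{eq:classes}.

Now apply Lemma~\ref{lem:fund} with $z^u=N^\eta$, so that $u=\eta L^{1/3}$. If
$\Lambda_j$ has data $\rho,q,V$, set
\[
\nu_j^\pm(n):=\rho(n)\frac{V}{\varphi(V)}\sum_{d\mid n}\lambda_d^\pm .
\]
Then $\nu_j^-\le\Lambda_j\le\nu_j^+$. As $(q,V)=1$, both $\nu_j^\pm$ have mean
value $1+O(e^{-u})$. Each is a linear combination of indicators of residue
classes with moduli at most $N^{2\eta}$, and the absolute values of the
coefficients sum to at most $N^{2\eta}$. If $\eta$ is small enough,
\eqref{eq:classes} therefore yields
\[
S(\nu_0^\pm,\dots,\nu_k^\pm;\xi)=\mathfrak M+O(HL^{-A})
\]
for every choice of signs. Finally, positivity gives
\[
0\le S(\nu_0^+,\dots,\nu_k^+;\xi)-S(\Lambda_0,\dots,\Lambda_k;\xi)
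\le\sum_{j=0}^kS(\nu_0^+,\dots,\nu_j^+-\nu_j^-,\dots,\nu_k^+;\xi),
\]
and the right side is $O(HL^{-A})$.
\end{proof}

\section{Averages over a curved patch}

This section makes no use of primes. For $(a,b,c,d)\in\R^4$, consider the
sequence of area-preserving bijections of $\R^2$ given by
\begin{equation}\label{eq:g}
g(n)(\tau,\sigma):=(\tau+an,\ \sigma+bn\tau+cn^2+dn)\qquad(n\in\Z).
\end{equation}
We write $g=[a,b,c,d]$ and call $(a,b,c)$ the \emph{class} of $g$. These
sequences form a group $\cG$ under pointwise composition, since
\begin{equation}\label{eq:law}
[a,b,c,d]\,[a',b',c',d']=[a+a',\ b+b',\ c+c'+ba',\ d+d'].
\end{equation}
In particular, right multiplication by a fixed element permutes the classes. A
direct calculation also shows that for $h\in\Z$,
\begin{equation}\label{eq:shift}
g(n+h)=g(h)\circ g^h(n),\qquad\text{where}\quad
g^h:=[a,\ b,\ c,\ d+(2c-ab)h].
\end{equation}
Thus $g^h$ has the same class as $g$, and $g^h=g$ if that class is $(0,0,0)$.

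\begin{lemma}[Heisenberg averages]\label{lem:pet}
For every $r\ge1$ there is an integer $s=s(r)$ with the following property. Let
$C\ge1$, and let $f:\Z\to\R$ be supported in $[-CH,CH]$. Let
$g_1,\dots,g_r\in\cG$, and let $G_1,\dots,G_r:\R^2\to[-1,1]$ be measurable
functions, each vanishing outside a set of area at most $\mu$. Then
\[
T:=\sum_nf(n)\int_{\R^2}\prod_{j=1}^rG_j\big(g_j(n)y\big)\,dy
\ \ll_{r,C}\ \mu H\|f\|_{U^s}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the number of classes represented by $g_1,\dots,g_r$, and let $m$ be
the least number of indices $j$ belonging to one of these classes. We prove the
bound with $s$ and the implied constant allowed to depend also on $(v,m)$. This
suffices because $v,m\le r$. We use induction on $(v,m)$ in lexicographic order,
treating all $r$ together.

If $r=1$, the integral equals $\int G_1$ for every $n$, so
$|T|\le\mu H\|f\|_{U^1}$. This covers the base case $(v,m)=(1,1)$.

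Let $r\ge2$, and relabel so that the class of $g_1$ contains exactly $m$ indices.
Substituting $y\mapsto g_1(n)^{-1}y$ replaces each $g_j$ by $g_jg_1^{-1}$. By
\eqref{eq:law}, this does not change which indices share a class. So we may
assume that $g_1$ is the identity. Cauchy--Schwarz in $y$, followed by
\eqref{eq:shift}, gives
\begin{align*}
T^2&\le\mu\int_{\R^2}\Big(\sum_nf(n)\prod_{j=2}^rG_j\big(g_j(n)y\big)\Big)^2dy\\
&=\mu\sum_h\sum_n\Delta_hf(n)\int_{\R^2}\prod_{j=2}^r
G_j\big(g_j(n)y\big)\,G_{j,h}\big(g_j^h(n)y\big)\,dy,
\end{align*}
where $G_{j,h}:=G_j\circ g_j(h)$. Each $G_{j,h}$ is bounded by $1$ and vanishes
outside a set of area at most $\mu$.

For the $m-1$ indices $j\ge2$ of class $(0,0,0)$ we have $g_j^h=g_j$, so we merge
their two factors into the single function $G_jG_{j,h}$. For each $h$, the sum
over $n$ is now of the same form as $T$, with at least one and at most $2r$
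functions. No new class has appeared. If $m=1$, the number of classes has dropped
to $v-1$. If $m>1$, there are still $v$ classes, and one of them has only $m-1$
members.

The induction hypothesis therefore applies. By \eqref{eq:gowers} we may use one
value $s'$, depending only on $v,m,r$, for all $h$, and then
\[
T^2\ll\mu^2H\sum_h\|\Delta_hf\|_{U^{s'}}\ll\mu^2H^2\|f\|_{U^{s'+1}}^2.\qedhere
\]
\end{proof}

\begin{proposition}[Curved averages]\label{prop:curved}
For every $r\ge1$ there is an integer $s$ with the following property. Let
$C\ge1$ and $n_0\in\Z$, and suppose that:
\begin{enumerate}
\item $f:\Z\to[-1,1]$ is supported in $[n_0-CH,n_0+CH]$;
\item $F_0,\dots,F_r:\R\to[-1,1]$ are $1$-Lipschitz, and $F_0$ is supported in
$[-H,H]$;
\item $\Phi_1,\dots,\Phi_r$ are real $C^3$ functions of $(x,t)$ on the rectangle
$|x-n_0|\le CH$, $|t|\le3H$, whose partial derivatives of order $\ell$ are
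bounded by $CN^{1-\ell}$ for $\ell=1,2,3$;
\item $|\partial_t\Phi_j(n_0,0)|\ge1/C$ for each $j$.
\end{enumerate}
Then
\[
T:=\sum_nf(n)\int_{-H}^HF_0(t)\prod_{j=1}^rF_j\big(\Phi_j(n,t)\big)\,dt
\ \ll_{r,C}\ H^2\Big(\|f\|_{U^s}+\frac{H^3}{N^2}\Big).
\]
\end{proposition}

\begin{proof}
Translate so that $n_0=0$. Put $\Phi_0(x,t):=t$, which also satisfies (3) and
(4). Let $H_1:=H^2/N$ and $\Omega:=[-2H,2H]\times[0,H_1]$. Writing
$t=\tau+\sigma$ and averaging over $\sigma\in[0,H_1]$, we have
\begin{equation}\label{eq:split}
T=\frac1{H_1}\sum_nf(n)\int_\Omega\prod_{j=0}^r
F_j\big(\Phi_j(n,\tau+\sigma)\big)\,d\tau\,d\sigma .
\end{equation}
Let $Q_j$ be the quadratic Taylor polynomial of $\Phi_j$ at the origin, and put
\[
\lambda_j:=\partial_t\Phi_j(0,0),\qquad a_j:=\partial_x\Phi_j(0,0)/\lambda_j.
\]
On the rectangle we have $\Phi_j=Q_j+O(H^3/N^2)$ and
$\partial_t\Phi_j=\lambda_j+O(H/N)$. Since $H_1H/N=H^3/N^2$, it follows that for
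$|n|\le CH$ and $(\tau,\sigma)\in\Omega$,
\begin{equation}\label{eq:taylor}
\Phi_j(n,\tau+\sigma)=Q_j(n,\tau)+\lambda_j\sigma+O(H^3/N^2).
\end{equation}
By the choice of $a_j$, the polynomial $Q_j(n,\tau)-Q_j(0,\tau+a_jn)$ has no
constant or linear terms. It also vanishes at $n=0$. Hence there are
$b_j,c_j\ll1/N$ such that
\begin{equation}\label{eq:exact}
Q_j(n,\tau)+\lambda_j\sigma
=Q_j(0,\tau+a_jn)+\lambda_j\big(\sigma+b_jn\tau+c_jn^2\big).
\end{equation}

Let $g_j:=[a_j,b_j,c_j,0]$. If $C'$ is large in terms of $C$, then for
$|n|\le CH$ the map $g_j(n)$ sends $\Omega$ into
$\Omega':=[-C'H,C'H]\times[-C'H_1,C'H_1]$. Define
\[
G_j(\tau,\sigma):=\one_{\Omega'}(\tau,\sigma)\,
F_j\big(Q_j(0,\tau)+\lambda_j\sigma\big).
\]
As $F_j$ is $1$-Lipschitz, \eqref{eq:taylor} and \eqref{eq:exact} give
\[
F_j\big(\Phi_j(n,\tau+\sigma)\big)
=G_j\big(g_j(n)(\tau,\sigma)\big)+O(H^3/N^2)
\]
in the same range. Substituting this into \eqref{eq:split}, we find that
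\[
T=\frac1{H_1}\sum_nf(n)\int_{\R^2}\one_\Omega(y)\prod_{j=0}^r
G_j\big(g_j(n)y\big)\,dy+O\Big(H^2\cdot\frac{H^3}{N^2}\Big).
\]
Apply Lemma~\ref{lem:pet} to these $r+2$ functions, pairing $\one_\Omega$ with
the identity of $\cG$. We may take $\mu\ll HH_1$, so the first term is
$O(H^2\|f\|_{U^s})$.
\end{proof}

\section{The variance along a curve}

Fix a compact interval $I$, and fix positive $C^3$ functions
$\gamma_1,\dots,\gamma_k$ on a neighborhood of $I$. Put $\gamma_0:=1$, and assume
that
\begin{equation}\label{eq:transverse}
(\gamma_j/\gamma_i)'(\alpha)\ne0\qquad(\alpha\in I,\ 0\le i,j\le k,\ i\ne j).
\end{equation}
Let $\cD$ be the closed set of $\alpha\in I$ for which
$\gamma(\alpha)=(\gamma_1(\alpha),\dots,\gamma_k(\alpha))$ has type $\kappa$.

\begin{lemma}[Variance estimate]\label{lem:var}
Fix $A$. Uniformly over all blocks and windows,
\[
\int_{\cD}\big|S(\Lambda,\dots,\Lambda;\gamma(\alpha))-\mathfrak M\big|^2\,d\alpha
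\ll H^2L^{-A}.
\]
\end{lemma}

\begin{proof}
In this proof the exponents in factors $L^{O(1)}$ depend only on $k$ and $B$.
Let $s$ be given by Proposition~\ref{prop:curved} with $r=k$, and let $A_1,A_2$
be large constants to be chosen later.

Cover $I$ by $O(N/H)$ intervals of length $H/N$ with centers in $I$. Fix one
center $\alpha_0$, and write $\alpha(t):=\alpha_0+t/N$. It suffices to show that
\begin{equation}\label{eq:local}
\int_{\substack{|t|\le H/2\\ \alpha(t)\in\cD}}
\big|S(\Lambda,\dots,\Lambda;\gamma(\alpha(t)))-\mathfrak M\big|^2\,dt
\ll H^3L^{-A}.
\end{equation}

Let $J_0:=J=(X,X+Y]$ be the block. For $n\in J$, $|t|\le H$ and $j\ge1$, we have
$n\gamma_j(\alpha(t))=X\gamma_j(\alpha_0)+O(H)$. So for $|t|\le H$, the sum $S$
uses its $j$-th argument only on a fixed interval $J_j$, of length $\asymp H$ and
at height $\asymp N$. By Lemma~\ref{lem:model}, there are models
$\Lambda_0,\dots,\Lambda_k$ with
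\begin{equation}\label{eq:small}
\|(\Lambda-\Lambda_j)\one_{J_j}\|_{U^s}\ll L^{-A_2}\qquad(0\le j\le k).
\end{equation}
We replace $\Lambda$ by these models one argument at a time. For $|t|\le H$ and
$\alpha(t)\in\cD$, Lemma~\ref{lem:mean} then gives
\[
S(\Lambda,\dots,\Lambda;\gamma(\alpha(t)))-\mathfrak M
=\sum_{i=0}^kE_i(t)+O(HL^{-A}).
\]
Here $E_i(t):=S(f_0,\dots,f_k;\gamma(\alpha(t)))$ is defined for all $|t|\le H$,
with
\[
f_j:=\Lambda_j\one_{J_j}\ \ (j<i),\qquad
f_i:=(\Lambda-\Lambda_i)\one_{J_i},\qquad
f_j:=\Lambda\one_{J_j}\ \ (j>i).
\]

Fix $i$, and put $F_j:=f_j*\psi_j$ for $1\le j\le k$. Choose a $1$-Lipschitz
function $\omega:\R\to[0,1]$ that equals $1$ on $[-H/2,H/2]$ and is supported in
$[-H,H]$. Set $G:=\omega E_i/H$, extended by zero. Every $f_j$ is $O(L)$, and for
$n\in J$ the derivative of $n\gamma_j(\alpha(t))$ in $t$ is $O(1)$. Hence
$G,F_1,\dots,F_k$ have suprema and Lipschitz constants $\ll L^{O(1)}$. Moreover,
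\[
\int_{|t|\le H/2}E_i(t)^2\,dt\le HT,\qquad\text{where}\quad
T:=\sum_nf_0(n)\int G(t)\prod_{j=1}^kF_j\big(n\gamma_j(\alpha(t))\big)\,dt.
\]
So \eqref{eq:local} will follow once we show that $T\ll H^2L^{-A}$.

Suppose first that $i=0$. The functions $\Phi_j(x,t):=x\gamma_j(\alpha(t))$
satisfy hypothesis (3) of Proposition~\ref{prop:curved}, because $x\asymp N$.
They satisfy (4) by \eqref{eq:transverse}. After dividing $f_0$, $G$ and the
$F_j$ by suitable powers of $L$, the proposition and \eqref{eq:small} give
\[
T\ll L^{O(1)}H^2\big(L^{-A_2}+N^{-2/25}\big).
\]

Now suppose that $i\ge1$. We make $n$ a continuous variable, so that the argument
of $f_i$ can take its place. Let $\varepsilon:=L^{-A_1}$, and put
\[
\psi_0(y):=\varepsilon^{-1}\max(0,1-|y|/\varepsilon),\qquad F_0:=f_0*\psi_0 .
\]
The supremum and Lipschitz constant of $F_0$ are $O(L\varepsilon^{-2})$. Since
$\psi_0$ has integral $1$ and is supported in $[-\varepsilon,\varepsilon]$,
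\[
T=\iint G(t)\prod_{j=0}^kF_j\big(y\gamma_j(\alpha(t))\big)\,dy\,dt
+O\big(\varepsilon L^{O(1)}H^2\big).
\]
Expand $F_i=\sum_mf_i(m)\psi_i(\,\cdot-m)$, and in the term indexed by $m$
substitute $y\gamma_i(\alpha(t))=m+v$. The double integral becomes
\[
\int_{-L}^L\psi_i(v)\bigg\{\sum_mf_i(m)\int\frac{G(t)}{\gamma_i(\alpha(t))}
\prod_{\substack{0\le j\le k\\ j\ne i}}
F_j\Big((m+v)\frac{\gamma_j}{\gamma_i}(\alpha(t))\Big)\,dt\bigg\}\,dv .
\]
For each $v$, apply Proposition~\ref{prop:curved} to the expression in braces.
The compactly supported factor is $G(t)/\gamma_i(\alpha(t))$, and the $k$ phase
functions are $(x+v)(\gamma_j/\gamma_i)(\alpha(t))$ for $j\ne i$. Hypothesis (3)
holds because $x+v\asymp N$, and (4) again follows from \eqref{eq:transverse}.
Normalizing as before, we obtain
\[
T\ll L^{O(1)}H^2\big(L^{-A_1}+L^{2A_1}(L^{-A_2}+N^{-2/25})\big).
\]
In both cases $T\ll H^2L^{-A}$, on choosing first $A_1$ and then $A_2$
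sufficiently large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ run over large powers of $2$, and divide $(N,2N]$ into
$\lceil N/H\rceil$ blocks of equal length $Y$. For a positive integer $B$, put
$\delta:=L^{-B}$ and
\[
\psi^{(a)}(y):=\max(0,1-|y/\delta-a|)\qquad(a\in\Z,\ |a|\le L^{B+1}/2).
\]
These are windows with integral $\delta$. Their sum is at most $1$ everywhere
and equals $1$ on $[-L/3,L/3]$. For a block $J$ and a vector
$\ba=(a_1,\dots,a_k)$ of such indices, let $S_{J,\ba}(\xi)$ denote
$S(\Lambda,\dots,\Lambda;\xi)$ with windows $\psi^{(a_1)},\dots,\psi^{(a_k)}$.
Define
\[
Z_B(N;\xi):=\sum_J\sum_{\ba}\big|S_{J,\ba}(\xi)-Y\delta^k\big|.
\]
Call $\xi\in(0,\infty)^k$ \emph{regular} if, for every $B$, we have
$Z_B(N;\xi)\le NL^{-B}$ for all sufficiently large $N$. Each $Z_B(N;\cdot)$ is
continuous, so the regular points form a Borel set. We show that
$\gamma(\alpha)$ is regular for almost every $\alpha$, and then that regular
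points satisfy \eqref{eq:main}.

Consider first an arc satisfying \eqref{eq:transverse}. There are $O(N/H)$ blocks
and $O(L^{k(B+1)})$ vectors $\ba$. By Cauchy--Schwarz and Lemma~\ref{lem:var}
with $A$ large,
\[
\int_\cD Z_B(N;\gamma(\alpha))\,d\alpha\ll NL^{-B-2}.
\]
Thus, for $N=2^\nu$, the set of $\alpha\in\cD$ with
$Z_B(N;\gamma(\alpha))>NL^{-B}$ has measure $O(\nu^{-2})$. We apply the
Borel--Cantelli lemma and take a countable union over $B$ and $\kappa$. This
shows that the set
\begin{equation}\label{eq:bad}
\{\alpha:\gamma(\alpha)\text{ has some type }\kappa\text{ but is not regular}\}
\end{equation}
meets $I$ in a null set.

Now let $\gamma$ be as in the theorem. For $i\ne j$ the ratio
$\gamma_j/\gamma_i$ is analytic and nonconstant, so its gradient vanishes only on
a null set. At a point where none of these gradients vanishes, choose a direction
orthogonal to none of them. On a small box about the point, with one side in
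that direction, \eqref{eq:transverse} holds along every segment parallel to that
side. By Fubini's theorem, the set \eqref{eq:bad} meets the box in a null set.
Countably many such boxes cover almost all of $U$. Together with
Lemma~\ref{lem:km}, this shows that $\gamma(\alpha)$ is regular for almost every
$\alpha\in U$.

Finally, let $\xi$ be regular and let $K\subset[-C,C]^k$ be convex. Fix an
integer $B\ge A$, and let implied constants depend on $\xi,B,C$. Let
$\mathcal A^+$ be the set of $\ba$ for which the cube $\delta(\ba+[-1,1]^k)$
meets $K$, and let $\mathcal A^-$ be the set for which this cube lies in $K$. For
large $N$ and all $y\in\R^k$,
\[
\sum_{\ba\in\mathcal A^-}\prod_{j=1}^k\psi^{(a_j)}(y_j)\le\one_K(y)
\le\sum_{\ba\in\mathcal A^+}\prod_{j=1}^k\psi^{(a_j)}(y_j).
\]
By convexity, the points within $O(\delta)$ of the boundary of $K$ have volume
$O(\delta)$, uniformly in $K$. Hence
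$\delta^k|\mathcal A^\pm|=\vol(K)+O(\delta)$. Setting
\[
W_J:=\sum_{n\in J}\ \sum_{\substack{\mathbf m\in\Z^k\\ n\xi-\mathbf m\in K}}
\Lambda(n)\Lambda(m_1)\cdots\Lambda(m_k),
\]
we deduce from regularity that
\begin{equation}\label{eq:weighted}
\sum_J\big|W_J-Y\vol(K)\big|\ll NL^{-B}.
\end{equation}

It remains to remove the weights. Any one of $n,m_1,\dots,m_k$ determines the
others up to $O(1)$ choices. So each block contains $O(H)$ tuples, and over all
blocks only $O(N^{1/2})$ tuples contain a proper prime power. Put
$\ell(u):=(\log u)\prod_j\log(\xi_ju)$. A prime tuple counted in $W_J$ has weight
$(1+O(H/N))\ell(u)$ for every $u\in J$. If $P_J$ is the number of these prime
tuples, then \eqref{eq:weighted} gives
\[
\sum_J\Big|P_J-\vol(K)\int_J\frac{du}{\ell(u)}\Big|\ll NL^{-B}.
\]
Sum this over the large powers of two $N<x$. The remaining $N$ contribute $O(1)$,
and the incomplete block containing $x$ contributes $O(x^{16/25})$. This proves
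\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chains}]
Apply Theorem~\ref{thm:main} to $\gamma(\alpha)=(\alpha,\dots,\alpha^k)$ for each
$k$, and discard the union of the exceptional sets. For $(i)$, take $K=[0,1)^k$.
For $(ii)$, put $y_j:=\alpha^jp_0-p_j$, so that $y_0=0$ and
$\alpha p_j-p_{j+1}=y_{j+1}-\alpha y_j$. The primes form a chain exactly when
\[
0\le y_{j+1}-\alpha y_j+\beta<1\qquad(0\le j<k).
\]
These conditions confine $(y_1,\dots,y_k)$ to a parallelepiped of volume $1$,
which we take as $K$.
\end{proof}

\section{Remarks on the hypotheses}

Analyticity was used only to secure \eqref{eq:transverse} and to apply
Lemma~\ref{lem:km}. For any positive $C^3$ arc satisfying
\eqref{eq:transverse}, the proof gives \eqref{eq:main} for almost every $\alpha$
such that $\gamma(\alpha)$ has some type $\kappa$.

Both conditions play a role. If \eqref{eq:transverse} fails identically, then two
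slopes are proportional and their ratio cannot be averaged. For example,
$\gamma_1=1$ and $\beta_1=2$ is the twin prime problem. A rational relation among
the slopes can create a congruence obstruction. For example, the curve
$(\alpha,\alpha+1)$ satisfies \eqref{eq:transverse}, but one of $p$,
$\fl{\alpha p}$ and $\fl{\alpha p}+p$ is always even.

The bound in Proposition~\ref{prop:curved} is linear in the Gowers norm, and its
second term saves a power of $N$. The logarithmic savings in
Theorem~\ref{thm:main} come from the approximation of $\Lambda$ by its model and
from the sieve. We do not reach targets of size $p^{-c}$ with $c>0$, as Harman
and Jones did for three primes.

\end{document}
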